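\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.6cm,right=2.7cm,top=2.9cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Stein-Weiss equations with several poles]{On the uniqueness of ground states for Stein-Weiss type equations with several poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$
-\Delta u=W(x)\left(\int_{\R^N}\frac{W(y)|u(y)|^p}{|x-y|^{\mu}}dy\right)|u|^{p-2}u,\qquad W(x)=\prod_{j=1}^m|x-a_j|^{-\alpha_j},
$$
with three or more poles, infinity included, in arbitrary position. For integer $p$, and so for the cubic Hartree equation, we prove that a ground state exists exactly when each pole is weaker than all the others together, and that it is then unique. This is an analogue, for Riesz kernels in higher dimensions, of the theorem of Troyanov and Luo-Tian on spheres with conical points. It follows from a uniqueness theorem for a multilinear Stein-Weiss inequality, whose best constant we also show to be a nonincreasing log-concave function of the logarithms of the distances between the poles. The proof writes the best constant as the growth rate of integrals over regular graphs and transforms these into integrals of log-concave functions.
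\end{abstract}

\maketitle

\section{Introduction and main results}

The weighted Hardy-Littlewood-Sobolev inequality of Stein and Weiss lies behind a large family of nonlocal elliptic problems. We recall its symmetric case, writing $|\cdot|_r$ for the norm of $L^r(\R^N)$.

\begin{Prop}\cite{SW}
Let $0<\mu<N$, $\alpha\ge0$, $2\alpha+\mu\le N$ and $r=\frac{2N}{2N-2\alpha-\mu}$. Then
$$
\int_{\R^N}\int_{\R^N}\frac{f(x)h(y)}{|x|^{\alpha}|x-y|^{\mu}|y|^{\alpha}}dxdy\le C|f|_r|h|_r .
$$
\end{Prop}

\noindent Together with the Sobolev inequality, it leads to the critical equation
\begin{equation}\label{one}
-\Delta u=\frac1{|x|^{\alpha}}\left(\int_{\R^N}\frac{|u(y)|^{p}}{|x-y|^{\mu}|y|^{\alpha}}dy\right)|u|^{p-2}u,\qquad p=2^*_{\alpha,\mu}:=\frac{2N-2\alpha-\mu}{N-2}.
\end{equation}
Du, Gao and Yang \cite{DGY} studied the existence of ground states of \eqref{one} and the regularity and radial symmetry of its positive solutions, with a view to classifying them.

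Uniqueness is known for several related problems. Lieb \cite{LE1} found the extremal functions of the unweighted inequality, and Du and Yang \cite{DY} classified the positive solutions of \eqref{one} for $\alpha=0$. For the Choquard equation, the results of Lieb \cite{LE2} and of Ma and Zhao \cite{MZ} were recently extended by Fan, Li and Zhang \cite{FLZ} to all Riesz kernels and all subcritical $p\ge2$; see also Xia, Zhang and Zhang \cite{XZZ}. Gu and Yang \cite{GY} proved uniqueness up to dilation for the critical equation with the Newton kernel and a Hardy potential. Each of these works rests on radial symmetry or on the full conformal group.

The Kelvin transform shows that \eqref{one} really has two poles of order $\alpha$, at $0$ and at $\infty$. It is the first member of the conformally invariant family
\begin{equation}\label{eq}
-\Delta u=W(x)\left(\int_{\R^N}\frac{W(y)|u(y)|^p}{|x-y|^{\mu}}dy\right)|u|^{p-2}u,\qquad W(x)=\prod_{j=1}^m|x-a_j|^{-\alpha_j},
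\end{equation}
where the points $a_j\in\R^N$ are distinct and $\alpha_j>0$. Put $A=2N-\mu-p(N-2)$. We assume throughout that
\begin{equation}\label{a0}
\alpha_0:=A-\sum_{j=1}^m\alpha_j\ge0 ,
\end{equation}
and we count $a_0=\infty$ as a pole of order $\alpha_0$ when $\alpha_0>0$. As soon as there are three poles, radial symmetry is lost. Since $W$ has several infinite peaks and the equation is superlinear, one might expect several ground states, each attracted by a different peak.

The Liouville equation in the plane suggests otherwise. Troyanov \cite{T} and Luo and Tian \cite{LT} considered metrics of curvature one on $S^2$ with at least three cone angles less than $2\pi$. Such a metric exists if and only if each angle defect is less than the sum of the others, and it is then unique. The known uniqueness arguments use dimension two or complex geometry \cite{LT,B}. For the $Q$-curvature of $S^4$, Fang and Ma \cite{FM} treated uniqueness with two singular points. In our notation Troyanov's condition reads
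\begin{equation}\label{T}
\alpha_j<\frac A2\qquad\text{for } j=0,1,\dots,m,
\end{equation}
that is, $p<2^*_{\alpha_j,\mu}$ for every $j$. We call a solution of \eqref{eq} a ground state if it attains
$$
S_W=\inf_{u\in D^{1,2}(\R^N)\setminus\{0\}}\frac{|\nabla u|_2^2}{\mathcal B(u)^{1/p}},\qquad
\mathcal B(u)=\int_{\R^N}\int_{\R^N}\frac{W(x)|u(x)|^pW(y)|u(y)|^p}{|x-y|^\mu}dxdy .
$$

\begin{thm}\label{thmH}
Assume that $N\ge3$, $0<\mu<N$, $p\ge2$ is an integer, \eqref{a0} holds and $W$ has at least three poles. Then $S_W$ is attained if and only if \eqref{T} holds. In that case the minimizer is unique up to a constant factor, and \eqref{eq} has exactly one positive ground state.
\end{thm}

There is no restriction on the number or the position of the poles. The cubic case $p=2$ is covered for all $N\ge3$ and $0<\mu<\min\{N,4\}$. An example is $N=3$, $\mu=1$ and $W=(|x-a_1||x-a_2||x-a_3|)^{-1}$. If the three points form an equilateral triangle, the ground state has all the symmetries of the triangle and so prefers none of its vertices.

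Theorem \ref{thmH} is a case of a result for operators of any order. For $0<\lambda<N$ let $H_\lambda$ be the homogeneous Sobolev space of order $\frac{N-\lambda}2$, with the norm $\|\cdot\|_\lambda$ fixed in Section 2. Given $d\ge2$ and $\lambda_1,\dots,\lambda_d\in(0,N)$, we now put $A=2N-\sum_i\lambda_i$, keep \eqref{a0}, and define
\begin{equation}\label{Lam}
\Lambda=\sup\left\{\int_{\R^N}W|u_1\cdots u_d|\,dx:\ \|u_i\|_{\lambda_i}=1\right\}.
\end{equation}
A $d$-tuple attaining a finite supremum is called an extremal.

\begin{thm}\label{thmM}
Assume that $N\ge1$, \eqref{a0} holds and $W$ has at least three poles.

$(1)$. If \eqref{T} holds, there is exactly one extremal, up to the signs of its components.

$(2)$. If \eqref{T} fails, there is no extremal. If $\alpha_j>A/2$ for some $j$, then $\Lambda=\infty$.
\end{thm}

Taking all the $\lambda_i$ equal gives the Stein-Weiss inequality with several poles.

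\begin{cor}\label{corSW}
Let $0<\mu<N$, let $q\ge2$ be an integer, and assume \eqref{a0} and \eqref{T} with $A=2N-q\mu$. Then the best constant in
$$
\left|\int_{\R^N}\int_{\R^N}\frac{W(x)^{1/q}f(x)\,W(y)^{1/q}h(y)}{|x-y|^\mu}dxdy\right|\le C|f|_{\frac q{q-1}}|h|_{\frac q{q-1}}
$$
is attained, and the extremal functions are unique up to constant factors.
\end{cor}

The same method describes how the best constant depends on the poles. We write $\Lambda(a)$ for \eqref{Lam} as a function of $a=(a_1,\dots,a_m)$, all exponents being fixed.

\begin{thm}\label{thmC}
Assume \eqref{a0} and \eqref{T}, and let $0\le\theta\le1$. If three configurations of distinct points satisfy
$$
|a_j-a_k|\le|a_j'-a_k'|^{1-\theta}|a_j''-a_k''|^{\theta}\qquad(1\le j<k\le m),
$$
then $\Lambda(a)\ge\Lambda(a')^{1-\theta}\Lambda(a'')^{\theta}$. In particular, a contraction of the poles cannot decrease the best constant.
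\end{thm}

The last assertion is of Kneser-Poulsen type; Aishwarya and Li \cite{AL} obtained statements of this kind for R\'enyi entropies.

Our results have two limitations. The exponents $p$ and $q$ must be integers, because they count the edges at a vertex of a graph, and we do not know whether uniqueness holds for other values. Moreover we classify ground states only, and do not exclude positive solutions of higher energy.

The proofs combine ideas from several fields. Galanis, \v Stefankovi\v c and Vigoda \cite{GSV} showed that partition functions of finite spin systems on random regular graphs grow like powers of matrix norms, and used the multiplicativity of these norms to control the second moment. We need a version of this with several kernels. The integrals over graphs that arise are conformal Feynman integrals, and we remove their vertices by Symanzik's star formula \cite{Sy}. The main observation is that this process preserves convexity in the logarithms of the Feynman parameters, for any number of poles. A related convexity was used by Spencer and Zirnbauer \cite{SZ} for the hyperbolic sigma model. In K\"ahler geometry, uniqueness was derived from a Pr\'ekopa type theorem by Berndtsson \cite{B}, and approximation by particle systems was developed by Berman \cite{Be}.

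The paper is arranged in two further sections. Section 2 settles existence and proves a partial symmetry of the extremals. In Section 3 we express $\Lambda$ through integrals over graphs, establish their convexity, and prove the theorems.

\section{The variational problem}

\subsection{Existence of extremal functions}
Let $K_\lambda$ be convolution with $|x|^{-\lambda}$. Let $J_\lambda$ be convolution with $c|x|^{-(N+\lambda)/2}$, where $c>0$ is chosen so that $J_\lambda^2=K_\lambda$. We set $H_\lambda=J_\lambda L^2(\R^N)$ and $\|J_\lambda h\|_\lambda=|h|_2$. For $\lambda=N-2$ this norm is a multiple of $|\nabla u|_2$. The Hardy-Littlewood-Sobolev inequality gives $|u|_{2N/\lambda}\le C\|u\|_\lambda$, and
\begin{equation}\label{rep}
(K_\lambda\rho,u)_\lambda=\int_{\R^N}\rho u\,dx\qquad\text{for }\rho\in L^{\frac{2N}{2N-\lambda}}(\R^N),\ u\in H_\lambda .
\end{equation}
By the H\"older inequality, any weight satisfies
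\begin{equation}\label{hol}
\int_{\R^N}|Wu_1\cdots u_d|\,dx\le C|W|_{2N/A}\prod_{i=1}^d\|u_i\|_{\lambda_i}.
\end{equation}
For the weight in \eqref{eq}, condition \eqref{T} says exactly that $W\in L^{2N/A}(\R^N)$.

\begin{lem}\label{exist}
Assume \eqref{T}. Then an extremal exists, and up to signs every extremal has the form $u_i=J_{\lambda_i}h_i>0$ with $h_i\ge0$. For such a positive extremal, $\nu=\Lambda^{-1}Wu_1\cdots u_d$ is a probability density and
\begin{equation}\label{EL}
u_i=K_{\lambda_i}(\nu/u_i),\qquad i=1,\dots,d.
\end{equation}
Two positive extremals with the same density $\nu$ coincide.
\end{lem}

\begin{proof}
For a bounded weight with compact support, the integral in \eqref{Lam} is weakly sequentially continuous, by the Rellich theorem and $\sum_i\lambda_i<2N$. By \eqref{hol} and density, the same holds for weights in $L^{2N/A}$. Hence $\Lambda$ is attained. If $h_i$ changes sign, then $|J_{\lambda_i}h_i|<J_{\lambda_i}|h_i|$ a.e., which is impossible for an extremal. In view of \eqref{rep}, \eqref{EL} is the Euler-Lagrange equation. If $(u_i)$ and $(u_i')$ have the same density, then
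$$
2(u_i,u_i')_{\lambda_i}=\int_{\R^N}\Big(\frac{u_i'}{u_i}+\frac{u_i}{u_i'}\Big)\nu\,dx\ge2,
$$
and so $u_i=u_i'$.
\end{proof}

For $1\le l\le m$, the Kelvin transform $u\mapsto|x|^{-\lambda}u(a_l+x/|x|^2)$ is an isometry of $H_\lambda$; see \cite[Chapter 4]{LL}. It replaces $W$ in \eqref{Lam} by
\begin{equation}\label{kel}
|x|^{-A}W\Big(a_l+\frac x{|x|^2}\Big)=c\,|x|^{-\alpha_0}\prod_{1\le j\le m,\ j\ne l}\Big|x-\frac{a_j-a_l}{|a_j-a_l|^2}\Big|^{-\alpha_j},
\end{equation}
whose order at infinity is $\alpha_l$. Thus any given pole can be moved to infinity.

{\flushleft\bf Proof of Theorem \ref{thmM} (2).}
By \eqref{kel} we may assume $\alpha_0\ge A/2$, and then $m\ge2$. Testing \eqref{Lam} with the functions $r^{-\lambda_i/2}u_i(x/r)$ gives
$$
\Lambda\ge r^{\alpha_0-A/2}\int_{\R^N}\prod_{j=1}^m|x-a_j/r|^{-\alpha_j}|u_1\cdots u_d|\,dx .
$$
Let $r\to\infty$ and use Fatou's lemma. If $\alpha_0>A/2$ we get $\Lambda=\infty$. If $\alpha_0=A/2$ we get $\Lambda\ge\Lambda_0$, where $\Lambda_0$ is the best constant for the weight $|x|^{-A/2}$. In this case $\sum_{j\ge1}2\alpha_j/A=1$, and an extremal would satisfy
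$$
\Lambda<\prod_{j=1}^m\left(\int_{\R^N}\frac{|u_1\cdots u_d|}{|x-a_j|^{A/2}}dx\right)^{2\alpha_j/A}\le\Lambda_0 .
$$
The H\"older inequality is strict here because $|x-a_1|/|x-a_2|$ is not constant on any set of positive measure. This is a contradiction.
$\hfill\Box$

\subsection{Symmetry}
We use polarization, as Moroz and Van Schaftingen \cite{MS} did for the Choquard equation.

\begin{lem}\label{sym}
Assume \eqref{T}. A positive extremal is even with respect to every hyperplane containing $a_1,\dots,a_m$. Consequently its density $\nu$ is determined by the image of $\nu\,dx$ under $x\mapsto(|x-a_1|,\dots,|x-a_m|)$.
\end{lem}

\begin{proof}
We may take the hyperplane to be $\{x_1=0\}$. For $\tau>0$ let $\Sigma=\{x_1<\tau\}$, let $x^\tau$ be the reflection of $x$ in $\partial\Sigma$, and write $f^\tau(x)=f(x^\tau)$. Then $W>W^\tau$ a.e. in $\Sigma$. With $u_i^\pm=u_i\pm u_i^\tau$ we have
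\begin{equation}\label{pol}
\int_{\R^N}W\prod_iu_i\,dx=2^{-d}\sum_{I\subset\{1,\dots,d\}}\int_\Sigma\big(W+(-1)^{|I|}W^\tau\big)\prod_{i\in I}u_i^-\prod_{i\notin I}u_i^+\,dx,
\end{equation}
and all the coefficients $W\pm W^\tau$ are positive. If $j_i$ is the kernel of $J_{\lambda_i}$, then for $x\in\Sigma$
$$
u_i^\pm(x)=\int_\Sigma\big(j_i(x-y)\pm j_i(x^\tau-y)\big)\big(h_i\pm h_i^\tau\big)(y)\,dy,
$$
and both kernels are positive. Replace each $h_i$ by $\max\{h_i,h_i^\tau\}$ in $\Sigma$ and by $\min\{h_i,h_i^\tau\}$ outside $\Sigma$. This preserves $|h_i|_2$ and $u_i^+$, and it replaces $u_i^-$ by a function that is at least $|u_i^-|$. Thus no term of \eqref{pol} decreases. The term $I=\{i\}$ increases strictly unless $h_i\ge h_i^\tau$ in $\Sigma$, so this inequality must hold. Letting $\tau\to0$, and then reversing the $x_1$-axis, we see that $h_i$ and $u_i$ are even.

These reflections generate the compact group of isometries fixing every $a_j$. Its orbits are the level sets of the map in the statement, which proves the last assertion.
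\end{proof}

\section{Uniqueness}

\subsection{Integrals over regular graphs}
A \emph{model} $M=(W;k_1,\dots,k_d)$ consists of a positive function and $d$ positive symmetric kernels on a $\sigma$-finite measure space $(\Omega,dx)$. For a kernel $k$ and $\rho\ge0$ put $E_k(\rho)=(\iint k\rho\rho)^{1/2}$. Let $\mathcal A(k)$ be the set of $g\ge0$ such that $\int g\rho\le E_k(\rho)$ for all $\rho\ge0$, and define
\begin{equation}\label{LM}
\Lambda(M)=\sup\left\{\int_\Omega Wg_1\cdots g_d\,dx:\ g_i\in\mathcal A(k_i)\right\}.
\end{equation}
This number is nondecreasing in $W$ and in each $k_i$, and homogeneous of degree $\frac12$ in each $k_i$. For positive functions $w_i$, it is unchanged by the substitution
\begin{equation}\label{gauge}
W\to Ww_1\cdots w_d,\qquad k_i(x,y)\to\frac{k_i(x,y)}{w_i(x)w_i(y)} .
\end{equation}

Suppose $k$ is positive semidefinite and $0<E_k(\rho)<\infty$. By the Cauchy-Schwarz inequality,
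\begin{equation}\label{grho}
g_\rho=\frac1{E_k(\rho)}\int_\Omega k(\cdot,y)\rho(y)dy\in\mathcal A(k),\qquad\text{and}\quad\int_\Omega g_\rho\rho\,dx=E_k(\rho).
\end{equation}
So, whenever these energies are finite, we can replace $g_1$ in \eqref{LM} by $g_\rho$ with $\rho=Wg_2\cdots g_d$ without decreasing the integral, and then treat $g_2,\dots,g_d$ in turn.

For $k=|x-y|^{-\lambda}$, the set $\mathcal A(k)$ is bounded in $L^{2N/\lambda}$ by duality. It contains $|u|$ whenever $\|u\|_\lambda=1$, and $\|g_\rho\|_\lambda=1$ by \eqref{rep}. Hence, for $W\in L^{2N/A}$ and $k_i=|x-y|^{-\lambda_i}$, the number $\Lambda(M)$ is the best constant \eqref{Lam}.

We call $M$ \emph{regular} if, after a substitution \eqref{gauge}, $\Omega$ is a compact metric space up to a null set, $Wdx$ is a finite measure, and the $k_i$ are continuous, positive and positive semidefinite. We make this substitution in the rest of the subsection. Then $k_i(x,y)=\langle\phi_i(x),\phi_i(y)\rangle$ for continuous maps $\phi_i$ into real Hilbert spaces $\mathcal H_i$, and we put
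$$
T=\int_\Omega W\phi_1\otimes\cdots\otimes\phi_d\,dx .
$$
The product $M\otimes M'=(W\otimes W';k_i\otimes k_i')$ of regular models is a regular model on $\Omega\times\Omega'$.

\begin{lem}\label{mult}
For a regular model, $\Lambda(M)$ is the supremum of $|\langle T,\xi_1\otimes\cdots\otimes\xi_d\rangle|$ over unit vectors $\xi_i$, whether these are taken in $\mathcal H_i$ or in its complexification. Moreover $\Lambda(M\otimes M')=\Lambda(M)\Lambda(M')$ for regular $M$ and $M'$.
\end{lem}

\begin{proof}
Let $\mathcal H'$ be a real Hilbert space and $\Xi$ a unit vector of $\mathcal H_i\otimes\mathcal H'$. Let $\Xi(x)\in\mathcal H'$ be its contraction with $\phi_i(x)$, and write $\Xi(x)=g(x)e(x)$ with $g\ge0$ and $\|e(x)\|=1$. Since $k_i>0$, every integrable $\rho\ge0$ satisfies
$$
\int g\rho\,dx=\Big\langle\Xi,\int\rho\,\phi_i\otimes e\,dx\Big\rangle\le\left(\iint k_i(x,y)\langle e(x),e(y)\rangle\rho(x)\rho(y)\,dxdy\right)^{1/2}\le E_{k_i}(\rho).
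$$
Thus $\|\Xi(\cdot)\|\in\mathcal A(k_i)$. The choice $\mathcal H'=\R^2$ shows that the supremum over complex vectors is at most $\Lambda(M)$. Conversely, elements of $\mathcal A(k_i)$ are bounded, and each function \eqref{grho} equals $\langle\xi,\phi_i(\cdot)\rangle$ for a real unit vector $\xi$. So the supremum over real vectors is at least $\Lambda(M)$.

Testing with product vectors gives $\Lambda(M\otimes M')\ge\Lambda(M)\Lambda(M')$. For arbitrary unit vectors $\Xi_i\in\mathcal H_i\otimes\mathcal H_i'$, integrating first over $\Omega'$ gives the upper bound
$$
\Lambda(M')\int_\Omega W\prod_i\|\Xi_i(x)\|\,dx\le\Lambda(M')\Lambda(M).\qedhere
$$
\end{proof}

Let $G=(\pi_1,\dots,\pi_d)$ be a $d$-tuple of permutations of $\{1,\dots,n\}$. We regard $G$ as a bipartite multigraph whose vertex classes $V_1,V_2$ are copies of $\{1,\dots,n\}$, with an edge of colour $i$ from $v\in V_1$ to $\pi_i(v)\in V_2$. Every vertex meets one edge of each colour. Writing $i(e)$ for the colour of $e$, we define
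$$
Z_G(M)=\int_{\Omega^{2n}}\prod_vW(x_v)\prod_{e=vv'}k_{i(e)}(x_v,x_{v'})\,dx .
$$
This integral is unchanged by \eqref{gauge}, and $Z_G(M\otimes M')=Z_G(M)Z_G(M')$.

\begin{lem}\label{first}
If $M$ is regular and the $\pi_i$ are independent and uniformly distributed, then
$$
\Lambda(M)^{2n}\le\E Z_G(M)\le\Lambda(M)^{2n}e^{o(n)} .
$$
\end{lem}

\begin{proof}
Regard $T^{\otimes n}$ as an element of $\bigotimes_i\mathcal H_i^{\otimes n}$, and let $\pi_i$ permute the factors of $\mathcal H_i^{\otimes n}$. Then $Z_G=\langle T^{\otimes n},(\pi_1\otimes\cdots\otimes\pi_d)T^{\otimes n}\rangle$. Hence
$$
\E Z_G=\|(\Pi_1\otimes\cdots\otimes\Pi_d)T^{\otimes n}\|^2,
$$
where $\Pi_i$ is the projection onto symmetric tensors. Pairing with $\xi_1^{\otimes n}\otimes\cdots\otimes\xi_d^{\otimes n}$ gives the lower bound.

Suppose that $r_i=\dim\mathcal H_i<\infty$ for all $i$. By Schur's lemma, $\Pi_i$ is $\binom{n+r_i-1}{n}$ times the average, over complex unit vectors $\xi$, of the projection onto $\xi^{\otimes n}$. Lemma \ref{mult} then gives $\E Z_G\le\prod_i\binom{n+r_i-1}n\Lambda(M)^{2n}$.

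In general, given $\eta>0$, choose a measurable map $x\mapsto\bar x$ with finite range such that $e^{-\eta}\le k_i(\bar x,\bar y)/k_i(x,y)\le e^{\eta}$. Passing to the kernels $k_i(\bar x,\bar y)$ produces a regular model on a finite set. It changes both $Z_G$ and $\Lambda(M)^{2n}$ by a factor between $e^{-nd\eta}$ and $e^{nd\eta}$. As $\eta$ is arbitrary, the upper bound follows.
\end{proof}

\begin{Prop}\label{graphs}
Given regular models $M_1,\dots,M_r$, there are graphs $G_n$ with $2n$ vertices such that
$$
\lim_{n\to\infty}\frac1{2n}\log Z_{G_n}(M_l)=\log\Lambda(M_l),\qquad l=1,\dots,r.
$$
\end{Prop}

\begin{proof}
Let $X=\prod_lZ_G(M_l)$ and $L=\prod_l\Lambda(M_l)$. Lemmas \ref{mult} and \ref{first} give $\E X\ge L^{2n}$ and $\E X^2\le L^{4n}e^{o(n)}$. By the Paley-Zygmund inequality, $X\ge\frac12L^{2n}$ with probability at least $e^{-o(n)}$. Fix $\eta>0$. By Markov's inequality, $Z_G(M_l)>e^{\eta n}\Lambda(M_l)^{2n}$ has probability at most $e^{-\eta n+o(n)}$. So for large $n$ there is a graph for which the first event occurs and none of the others does. For this graph
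$$
\tfrac12e^{-r\eta n}\le Z_G(M_l)\Lambda(M_l)^{-2n}\le e^{\eta n}\qquad\text{for all }l .
$$
We conclude by letting $\eta$ tend to zero slowly with $n$.
\end{proof}

\subsection{Convexity}
Until the proofs of the theorems we assume \eqref{T} and $\alpha_0>0$, so that $m\ge2$. For $x,y\in\R^N$ put $[x,y]=|x-y|^2$ and $[x,a_0]=[a_0,x]=1$. With $\beta_j=\alpha_j/2$ we have $W=\prod_{j=0}^m[x,a_j]^{-\beta_j}$. Let
$$
R(x)=\sum_{j=0}^m[x,a_j],\qquad D(x,y)=\frac{|x-y|^2}{R(x)R(y)} .
$$
Since $R(x)=m(|x-\bar a|^2+r^2)$ for some $\bar a$ and $r>0$, a stereographic projection maps $\R^N\cup\{\infty\}$ onto a sphere on which $D$ is the squared Euclidean distance. Thus $D$ is bounded and $e^{-sD}$ is positive semidefinite for $s>0$. The symbols $Y_\beta,Y'_\beta$ denote random variables with density $y^{\beta-1}e^{-y}/\Gamma(\beta)$ on $(0,\infty)$. All such variables in one formula are independent.

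We first smooth the kernels. For $0<\eps<\min_i\{1,\lambda_i/4\}$ put $\vartheta_i=\lambda_i/2-\eps$. Choose $\delta=\delta(\eps)>0$ so that $\delta/(Y_\eps Y_\eps')\to0$ in probability as $\eps\to0$, and define
\begin{equation}\label{keps}
\begin{aligned}
k_i^\eps(x,y)&=(R(x)R(y))^{-\lambda_i/2}\,\E\Big(D(x,y)+\frac\delta{Y_\eps Y_\eps'}\Big)^{-\vartheta_i}\\
&=\frac1{\Gamma(\vartheta_i)\Gamma(\eps)^2}\int_{(0,\infty)^3}s^{\vartheta_i}(gg')^\eps\exp\Big(-s[x,y]-gR(x)-g'R(y)-\frac{\delta s}{gg'}\Big)\frac{ds\,dg\,dg'}{sgg'} .
\end{aligned}
\end{equation}

Next we perturb the weight. Fix a $1$-Lipschitz function $\varphi:\R^{m+1}\to[-1,1]$ that is invariant under translations along $(1,\dots,1)$. For $t\in\R$ let
\begin{equation}\label{Wt}
W_t(x)=\int_{(0,\infty)^{m+1}}e^{t\varphi(\log\gamma_0,\dots,\log\gamma_m)}\prod_{j=0}^m\frac{\gamma_j^{\beta_j}e^{-\gamma_j[x,a_j]}}{\Gamma(\beta_j)}\frac{d\gamma_j}{\gamma_j}=W(x)\,\E e^{t\varphi(z(x))},
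\end{equation}
where $z(x)=(\log Y_{\beta_j}-\log[x,a_j])_{j=0}^m$. We write $\bar\varphi(x)=\E\varphi(z(x))$ and $M_t^\eps=(W_t;k_1^\eps,\dots,k_d^\eps)$.

\begin{lem}\label{limit}
The models $M_t^\eps$ are regular and $\lim_{\eps\to0}\Lambda(M_0^\eps)=\Lambda$. If $\nu$ is the density of any positive extremal, then
$$
\liminf_{\eps\to0}\Lambda(M_t^\eps)\ge\Lambda\exp\Big(t\int_{\R^N}\bar\varphi\,\nu\,dx\Big).
$$
\end{lem}

\begin{proof}
Apply \eqref{gauge} with $w_i=R^{-\lambda_i/2}$. The new weight is integrable because every $\alpha_j<N$. The new kernels have the form $\int_0^\infty e^{-sD}d\mathfrak m(s)$ with $\mathfrak m$ a finite positive measure. So the models are regular.

By \eqref{keps}, $k_i^\eps\le(\sup D)^\eps|x-y|^{-\lambda_i}$ and $k_i^\eps\to|x-y|^{-\lambda_i}$ for $x\neq y$. The first fact gives $\limsup\Lambda(M_0^\eps)\le\Lambda$. For the lower bound, test \eqref{LM} with the functions \eqref{grho} formed from $k_i^\eps$ and $\rho=\nu/u_i$. By \eqref{EL}, \eqref{rep} and Fatou's lemma, their lower limits are at least $u_i$. Using Fatou's lemma again,
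$$
\liminf_{\eps\to0}\Lambda(M_t^\eps)\ge\int W_t\,u_1\cdots u_d\,dx=\Lambda\int\E e^{t\varphi(z(x))}\nu\,dx .
$$
Jensen's inequality completes the proof.
\end{proof}

Fix a graph $G$. Let $Z(t_1,t_2)$ be the integral $Z_G$ with the kernels $k_i^\eps$, the weight $W_{t_1}$ on $V_1$ and the weight $W_{t_2}$ on $V_2$. Inserting \eqref{keps} and \eqref{Wt} introduces parameters $s_e,g_{ve},g_{v'e}$ for each edge $e=vv'$, and $\gamma_{v0},\dots,\gamma_{vm}$ for each vertex $v$. Let $\sigma$ be the vector of the logarithms of all these parameters, and let $\sigma_v=(\log\gamma_{vj})_{j=0}^m$. We absorb the Gamma factors into the Lebesgue measure $d\sigma$. Then
\begin{equation}\label{Z}
Z(t_1,t_2)=\iint\exp\Big(\ell(\sigma)-\Phi(\sigma,x)+t_1\sum_{v\in V_1}\varphi(\sigma_v)+t_2\sum_{v\in V_2}\varphi(\sigma_v)\Big)dx\,d\sigma,
\end{equation}
where $\ell$ is linear and
$$
\Phi=\sum_{e=vv'}\Big(s_e[x_v,x_{v'}]+\frac{\delta s_e}{g_{ve}g_{v'e}}\Big)+\sum_v\sum_{j=0}^m\Big(\gamma_{vj}+\sum_{e\ni v}g_{ve}\Big)[x_v,a_j].
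$$
Let $\mathbf e_v$ be the vector with entry $1$ at the coordinates $\log s_e$, $\log g_{ve}$ $(e\ni v)$ and $\log\gamma_{vj}$ $(0\le j\le m)$, and entry $0$ elsewhere. By \eqref{a0},
\begin{equation}\label{conf}
\ell(\mathbf e_v)=\sum_{i=1}^d(\vartheta_i+\eps)+\sum_{j=0}^m\beta_j=N .
\end{equation}
This is where conformal invariance enters. The functions $\varphi(\sigma_{v'})$ are invariant under translation along every $\mathbf e_v$.

The next lemma is a form of the star formula of \cite{Sy}. We write $c_N=2\pi^{N/2}$.

\begin{lem}\label{star}
Let $B$ run through $a_0$ and a nonempty finite family of points of $\R^N$, and let $c_B\ge0$. Suppose that $Q=\sum_{\{B,B'\}}c_Bc_{B'}[B,B']>0$, the sum being over unordered pairs of distinct members. Then
$$
\int_0^\infty\int_{\R^N}r^Ne^{-r\sum_Bc_B[x,B]}dx\,\frac{dr}r=c_N\int_0^\infty r^Ne^{-r^2Q}\frac{dr}r .
$$
\end{lem}

\begin{proof}
With $c=\sum_{B\ne a_0}c_B$, we have $\sum_Bc_B[x,B]=c|x-\bar B|^2+Q/c$ for some $\bar B\in\R^N$. Integrating in $x$ and then in $r$, we find that both sides equal $\pi^{N/2}\Gamma(N/2)Q^{-N/2}$.
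\end{proof}

By a \emph{posynomial} we mean a finite sum of exponentials of linear functions of $\sigma$, with nonnegative coefficients. Posynomials are convex, and they are closed under sums and products.

\begin{lem}\label{elim}
Fix an ordering of the vertices. There are posynomials $P$ and $P_{jk}$, independent of the position of the poles, such that the function
\begin{equation}\label{Psi}
\Psi(\sigma)=-\ell(\sigma)+P(\sigma)+\sum_{0\le j<k\le m}\Big(P_{jk}(\sigma)+\sum_v\gamma_{vj}\gamma_{vk}\Big)[a_j,a_k]
\end{equation}
satisfies
$$
\iint Fe^{\ell-\Phi}dx\,d\sigma=c_N^{2n}\int Fe^{-\Psi}d\sigma
$$
for every measurable $F(\sigma)\ge0$ that is invariant along all the $\mathbf e_v$.
\end{lem}

\begin{proof}
We remove the vertices in the given order. At each stage the exponent will have the form
$$
\widetilde\Phi=P(\sigma)+\sum_{\{B,B'\}}c_{BB'}(\sigma)[B,B'],
$$
where $B,B'$ run through the poles and the remaining vertices, and a vertex $v$ stands for the point $x_v$. The coefficients will be posynomials with the following property.

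\smallskip
$(*)$ For each remaining vertex $v$, translation by $\tau\mathbf e_v$ multiplies $c_{BB'}$ by $e^\tau$ if $v\in\{B,B'\}$. It leaves $P$ and all other coefficients unchanged.
\smallskip

The initial exponent $\Phi$ has this form. To remove $v$, fix the other points and integrate over $x_v$ and along a line $\sigma+\R\mathbf e_v$. By \eqref{conf} and $(*)$, Lemma \ref{star} applies with $r=e^\tau$ and $c_B=c_{vB}$. Tonelli's theorem then gives
\begin{equation}\label{step}
\iint Fe^{\ell-\widetilde\Phi}dx_v\,d\sigma=c_N\int Fe^{\ell-\widetilde\Phi'}d\sigma ,
\end{equation}
where $\widetilde\Phi'$ no longer contains $x_v$ and has the coefficients
$$
c'_{BB'}=c_{BB'}+c_{vB}\,c_{vB'}\qquad(B,B'\ne v,\ B\ne B').
$$
For \eqref{step} we only need $F$ to be independent of $x_v$ and invariant along $\mathbf e_v$. It may depend on the other points.

The new coefficients are posynomials. They satisfy $(*)$, because translation by $\tau\mathbf e_{v'}$ multiplies $c_{vB}c_{vB'}$ by $e^\tau$ if $v'\in\{B,B'\}$ and fixes it otherwise. Finally, $c_{va_j}$ contains the term $\gamma_{vj}$ at every stage. So the removal of $v$ adds the term $\gamma_{vj}\gamma_{vk}$, among others, to the coefficient of $[a_j,a_k]$. After $2n$ steps we reach \eqref{Psi}.
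\end{proof}

We shall use the Pr\'ekopa-Leindler inequality \cite{BL}. If $0<\theta<1$ and nonnegative measurable functions on a Euclidean space satisfy $f((1-\theta)\sigma'+\theta\sigma'')\ge f_1(\sigma')^{1-\theta}f_2(\sigma'')^\theta$ for all $\sigma',\sigma''$, then $\int f\ge(\int f_1)^{1-\theta}(\int f_2)^\theta$.

{\flushleft\bf Proof of Theorem \ref{thmC}.}
We may assume $0<\theta<1$, since in the endpoint cases we can take $a'=a''$. We may also assume $\alpha_0>0$. Indeed, lowering $\alpha_1$ slightly changes $W$ by a small amount in $L^{2N/A}$, and hence changes $\Lambda$ by a small amount, by \eqref{hol}.

Apply the arithmetic-geometric mean inequality to each exponential term of \eqref{Psi}. By the hypothesis on the distances,
$$
\Psi\big((1-\theta)\sigma'+\theta\sigma'';a\big)\le(1-\theta)\Psi(\sigma';a')+\theta\Psi(\sigma'';a'').
$$
Lemma \ref{elim} and the Pr\'ekopa-Leindler inequality give, for every $G$,
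$$
Z_G(M_0^\eps(a))\ge Z_G(M_0^\eps(a'))^{1-\theta}Z_G(M_0^\eps(a''))^\theta .
$$
By Proposition \ref{graphs}, the same inequality holds with $\Lambda(\cdot)$ in place of $Z_G(\cdot)$. We let $\eps\to0$ and use Lemma \ref{limit}.
$\hfill\Box$

\subsection{Uniqueness of extremal functions}
The terms $\gamma_{vj}\gamma_{vk}[a_j,a_k]$ in \eqref{Psi} make $\Psi$ strictly convex in $\sigma_v$. The strength of this convexity is measured by
$$
b_v=\min_{j<k}\gamma_{vj}\gamma_{vk}[a_j,a_k].
$$
We first show that the numbers $b_v$ are rarely small. In this subsection $C$ denotes constants independent of $\eps$, $t$, $n$ and $G$. Since the inequalities \eqref{T} are strict, we can fix $\kappa>0$ such that, for all $i$ and $j$,
\begin{equation}\label{kappa}
2\kappa<\min\{1,\beta_j\},\qquad\lambda_i+4\kappa<N,\qquad\alpha_j+4\kappa<\frac A2-2\kappa d .
\end{equation}

\begin{lem}\label{moment}
There are regular models $M_*^\eps$ with $\Lambda(M_*^\eps)\le C$ and the following property. If the vertices of $V_1$ are removed first in Lemma \ref{elim}, then
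$$
Z^\sharp:=c_N^{2n}\int e^{-\Psi}\prod_{v\in V_1}\Big(1+\frac1{b_v}\Big)^\kappa d\sigma\le C^nZ_G(M_*^\eps).
$$
The same holds with $V_2$ in place of $V_1$.
\end{lem}

\begin{proof}
The product is invariant along $\mathbf e_{v'}$ for $v'\in V_2$, so \eqref{step} allows us to restore the points $x_{v'}$, $v'\in V_2$. No two vertices of $V_1$ are adjacent. Hence the resulting exponent is $\Phi_0+\sum_{v\in V_1}Q_v$, where $\Phi_0$ collects the terms of $\Phi$ that contain no point $x_v$ with $v\in V_1$, and
$$
Q_v=\sum_{\{B,B'\}}c_{vB}c_{vB'}[B,B']\ge b_v
$$
is formed from the original coefficients of $\Phi$.

For $v\in V_1$, translation by $(\log r)\mathbf e_v$ multiplies $Q_v$ and $b_v$ by $r^2$. It fixes $\Phi_0$ and the quantities belonging to the other vertices of $V_1$. We have $1+\frac1{r^2b_v}\le\frac{Q_v}{b_v}\big(1+\frac1{r^2Q_v}\big)$ and $2\kappa<N$, so
$$
\int_0^\infty r^Ne^{-r^2Q_v}\Big(1+\frac1{r^2b_v}\Big)^\kappa\frac{dr}r\le C\Big(\frac{Q_v}{b_v}\Big)^\kappa\int_0^\infty r^Ne^{-r^2Q_v}\frac{dr}r .
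$$
The ratio $Q_v/b_v$ is invariant along $\mathbf e_v$. We can therefore restore the remaining points by \eqref{step}, which gives
\begin{equation}\label{Zs}
Z^\sharp\le C^n\iint e^{\ell-\Phi}\prod_{v\in V_1}\Big(\frac{Q_v}{b_v}\Big)^\kappa dx\,d\sigma .
\end{equation}

Put $\tilde s_e=s_eR(x_v)R(x_{v'})$, $\tilde g_{ve}=g_{ve}R(x_v)$ and $\tilde\gamma_{vj}=\gamma_{vj}R(x_v)$. With the convention $R(a_0)=1$ we have $[B,B']\le CR(B)R(B')$. Consequently
$$
\frac{Q_v}{b_v}\le C\left(\frac{\sum_{e\ni v}(\tilde s_e+\tilde g_{ve})+\sum_j\tilde\gamma_{vj}}{\min_j\tilde\gamma_{vj}}\right)^2
\le C\prod_{e\ni v}(1+\tilde s_e)^2(1+\tilde g_{ve})^2\prod_{j=0}^m\Big(\tilde\gamma_{vj}+\frac1{\tilde\gamma_{vj}}\Big)^2 .
$$
Insert this in \eqref{Zs}. Insert also the corresponding factors in $\tilde g$ and $\tilde\gamma$ at the vertices of $V_2$, which are at least $1$. Integration in $\sigma$ now gives $Z^\sharp\le C^nZ_G(M_*^\eps)$, where $M_*^\eps=(W_*;k_1^*,\dots,k_d^*)$ and, with $D_j=[x,a_j]/R(x)\le1$,
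$$
W_*=W\prod_{j=0}^m\E\Big(\frac{Y_{\beta_j}}{D_j}+\frac{D_j}{Y_{\beta_j}}\Big)^{2\kappa},
$$
$$
k_i^*=\frac{(R(x)R(y))^{-\lambda_i/2}}{\Gamma(\vartheta_i)}\int_0^\infty s^{\vartheta_i}e^{-sD}\,\E\Big[\big((1+s)(1+Y_\eps)(1+Y'_\eps)\big)^{2\kappa}e^{-\delta s/(Y_\eps Y_\eps')}\Big]\frac{ds}s .
$$
By \eqref{kappa} and the boundedness of $D$,
$$
W_*\le CW\prod_{j=0}^mD_j^{-2\kappa},\qquad k_i^*\le C\frac{(R(x)R(y))^{2\kappa}}{|x-y|^{\lambda_i+4\kappa}} .
$$
The model $M_*^\eps$ is regular for the same reasons as in Lemma \ref{limit}. By monotonicity and \eqref{gauge}, $\Lambda(M_*^\eps)$ is at most $C$ times the best constant \eqref{Lam} for the exponents $\lambda_i+4\kappa$ and the weight $WR^{2\kappa d}\prod_jD_j^{-2\kappa}$. For these exponents $A$ becomes $A-4\kappa d$, and this weight has order $\alpha_j+4\kappa$ at $a_j$ for $j=0,\dots,m$. By \eqref{kappa} it lies in $L^{2N/(A-4\kappa d)}$, and \eqref{hol} gives $\Lambda(M_*^\eps)\le C$.
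\end{proof}

The following estimate is the key to uniqueness.

\begin{lem}\label{key}
Let $t>0$ be so small that $\eta(t):=\dfrac{2t}{\kappa\log(1+1/t)}<1$. Then
$$
\log\Lambda(M_t^\eps)+\log\Lambda(M_{-t}^\eps)\le2(1-\eta(t))\log\Lambda(M_0^\eps)+C\eta(t).
$$
\end{lem}

\begin{proof}
Write $\eta=\eta(t)$ and remove the vertices of $V_1$ first. By \eqref{Z} and Lemma \ref{elim},
$$
Z(\pm2t,0)=c_N^{2n}\int f_\pm\,d\sigma,\qquad f_\pm=\exp\Big(-\Psi\pm2t\sum_{v\in V_1}\varphi(\sigma_v)\Big).
$$
Let $\tau$ be any vector in the space of $\sigma$, and let $\tau_v=(\tau_{vj})_j$ denote its components along $\sigma_v$. Since $m\ge2$,
$$
\sum_{0\le j<k\le m}(\tau_{vj}+\tau_{vk})^2=(m-1)|\tau_v|^2+\Big(\sum_j\tau_{vj}\Big)^2\ge|\tau_v|^2 .
$$
This is the step that needs three poles. Every term of \eqref{Psi} is convex, and $\cosh y\ge1+y^2/2$, so
$$
\tfrac12\big(\Psi(\sigma+\tau)+\Psi(\sigma-\tau)\big)\ge\Psi(\sigma)+\tfrac12\sum_{v\in V_1}b_v|\tau_v|^2 ,
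$$
with $b_v$ evaluated at $\sigma$. The bounds on $\varphi$ give
$$
t\big(\varphi(\sigma_v+\tau_v)-\varphi(\sigma_v-\tau_v)\big)-\tfrac12b_v|\tau_v|^2\le2t\min\Big\{1,\frac t{b_v}\Big\}\le2t\,\frac{\log(1+1/b_v)}{\log(1+1/t)} .
$$
The last inequality is clear for $b_v\le t$. For $b_v>t$ it holds because $y^{-1}\log(1+y)$ is decreasing. We conclude that
$$
\sqrt{f_+(\sigma+\tau)f_-(\sigma-\tau)}\le e^{-\Psi(\sigma)}\prod_{v\in V_1}\Big(1+\frac1{b_v}\Big)^{\kappa\eta}.
$$
The Pr\'ekopa-Leindler inequality, the H\"older inequality and Lemma \ref{moment} now yield
$$
\sqrt{Z(2t,0)Z(-2t,0)}\le Z(0,0)^{1-\eta}(Z^\sharp)^{\eta}\le Z_G(M_0^\eps)^{1-\eta}\big(C^nZ_G(M_*^\eps)\big)^\eta .
$$
Removing $V_2$ first gives the same bound for $\sqrt{Z(0,2t)Z(0,-2t)}$. The Cauchy-Schwarz inequality in \eqref{Z} gives $Z(\pm t,\pm t)^2\le Z(\pm2t,0)Z(0,\pm2t)$. Hence, for every $G$,
$$
Z_G(M_t^\eps)Z_G(M_{-t}^\eps)\le Z_G(M_0^\eps)^{2(1-\eta)}\big(C^nZ_G(M_*^\eps)\big)^{2\eta}.
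$$
We apply this to the graphs given by Proposition \ref{graphs} for these four models, take $\frac1{2n}\log$, and use $\Lambda(M_*^\eps)\le C$.
\end{proof}

{\flushleft\bf Proof of Theorem \ref{thmM} (1).}
Existence is Lemma \ref{exist}, and by \eqref{kel} we may assume $\alpha_0>0$. Let $\nu$ and $\nu'$ be the densities of two positive extremals. We let $\eps\to0$ in Lemma \ref{key}, using Lemma \ref{limit} with $\nu$ for $M_t^\eps$ and with $\nu'$ for $M_{-t}^\eps$. This gives
$$
t\int_{\R^N}\bar\varphi\,(\nu-\nu')\,dx\le C\eta(t)=o(t)\qquad\text{as }t\to0^+ .
$$
Since $\nu$ and $\nu'$ can be exchanged, $\int\bar\varphi\,\nu=\int\bar\varphi\,\nu'$.

Given $\zeta_1,\dots,\zeta_m\in\R$, put $\zeta_0=-\sum_{j\ge1}\zeta_j$. The real and imaginary parts of $e^{\mathrm i\zeta\cdot z}/(1+|\zeta|)$ are admissible choices of $\varphi(z)$, and
$$
\E e^{\mathrm i\zeta\cdot z(x)}=\prod_{j=0}^m\frac{\Gamma(\beta_j+\mathrm i\zeta_j)}{\Gamma(\beta_j)}\ \prod_{j=1}^m|x-a_j|^{-2\mathrm i\zeta_j}.
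$$
The Gamma function has no zeros. So the images of $\nu\,dx$ and $\nu'dx$ under $x\mapsto(\log|x-a_j|)_{j=1}^m$ have the same Fourier transform. Lemma \ref{sym} gives $\nu=\nu'$, and by Lemma \ref{exist} the two extremals coincide.
$\hfill\Box$

{\flushleft\bf Proof of Theorem \ref{thmH}.}
Take $d=p+1$, $\lambda_1=\dots=\lambda_p=N-2$ and $\lambda_d=\mu$. By the H\"older inequality,
$$
\int W|u_1\cdots u_d|\,dx\le\prod_{i=1}^p\Big(\int W|u_i|^p|u_d|\,dx\Big)^{1/p},
$$
so it suffices to take $u_1=\dots=u_p=u$ in \eqref{Lam}. For $u_d=J_\mu h$ with $h\ge0$, the integral equals $\int h\,J_\mu(W|u|^p)\,dx$. Its supremum over $|h|_2=1$ is $\mathcal B(u)^{1/2}$, which is attained when finite. Hence $S_W$ is a fixed multiple of $\Lambda^{-2/p}$. Moreover, $u$ with $\|u\|_{N-2}=1$ is a minimizer exactly when $(u,\dots,u,u_d)$ is an extremal for some $u_d$.

If \eqref{T} fails, there is no minimizer by Theorem \ref{thmM} (2). If \eqref{T} holds, the positive extremal is unique, so its first $p$ components are equal. Thus the minimizers are the nonzero multiples of one positive function. By the Euler-Lagrange equation and $p>1$, exactly one positive multiple solves \eqref{eq}.
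$\hfill\Box$

{\flushleft\bf Proof of Corollary \ref{corSW}.}
Take $d=q$ and $\lambda_i=\mu$. By Theorem \ref{thmM}, the positive extremal has the form $(u,\dots,u)$. Therefore the operator $Lw=W^{1/q}w$ from $H_\mu$ to $L^q$ has norm $\Lambda^{1/q}$, attained only on the multiples of $u$. By \eqref{rep}, the double integral equals $(L^*f,L^*h)_\mu$, so the best constant is $\Lambda^{2/q}$. In the case of equality, $L^*$ attains its norm at $f$ and at $h$. Then $L$ attains its norm at $L^*f$, so $L^*f$ is a multiple of $u$. Equality in the H\"older inequality makes $f$ a multiple of $(Lu)^{q-1}$, and the same holds for $h$. Conversely, these functions give equality.
$\hfill\Box$

\begin{thebibliography}{99}

\bibitem{AL} G. Aishwarya and D. Li, The Kneser-Poulsen phenomena for entropy, arXiv:2409.03664.

\bibitem{Be} R. J. Berman, Large deviations for Gibbs measures with singular Hamiltonians and emergence of K\"ahler-Einstein metrics, Comm. Math. Phys. 354 (2017), 1133--1172.

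\bibitem{B} B. Berndtsson, A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry, Invent. Math. 200 (2015), 149--200.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{DGY} L. Du, F. Gao and M. Yang, On elliptic equations with Stein-Weiss type convolution parts, Math. Z. 301 (2022), 2185--2225.

\bibitem{DY} L. Du and M. Yang, Uniqueness and nondegeneracy of solutions for a critical nonlocal equation, Discrete Contin. Dyn. Syst. 39 (2019), 5847--5866.

\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation, arXiv:2611.02980.

\bibitem{FM} H. Fang and B. Ma, Constant $Q$-curvature metrics on conic 4-manifolds, arXiv:1907.03409.

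\bibitem{GSV} A. Galanis, D. \v Stefankovi\v c and E. Vigoda, Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region, J. ACM 62 (2015), Art. 50.

\bibitem{GY} G. Gu and Z. Yang, Uniqueness and nondegeneracy for a critical Choquard equation with Hardy potential, arXiv:2611.08146.

\bibitem{LE2} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{LE1} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, second edition, Amer. Math. Soc., Providence, 2001.

\bibitem{LT} F. Luo and G. Tian, Liouville equation and spherical convex polytopes, Proc. Amer. Math. Soc. 116 (1992), 1119--1129.

\bibitem{MZ} L. Ma and L. Zhao, Classification of positive solitary solutions of the nonlinear Choquard equation, Arch. Ration. Mech. Anal. 195 (2010), 455--467.

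\bibitem{MS} V. Moroz and J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, J. Funct. Anal. 265 (2013), 153--184.

\bibitem{SZ} T. Spencer and M. R. Zirnbauer, Spontaneous symmetry breaking of a hyperbolic sigma model in three dimensions, Comm. Math. Phys. 252 (2004), 167--187.

\bibitem{SW} E. M. Stein and G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958), 503--514.

\bibitem{Sy} K. Symanzik, On calculations in conformal invariant field theories, Lett. Nuovo Cimento 3 (1972), 734--738.

\bibitem{T} M. Troyanov, Prescribing curvature on compact surfaces with conical singularities, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem{XZZ} J. Xia, C. Zhang and X. Zhang, Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy, arXiv:2611.05138.

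\end{thebibliography}

\end{document}
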